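\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wG}{\widetilde\Gamma}

\begin{document}

\title{Loops in surfaces and star chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turaev expressed the Goldman bracket and the Turaev cobracket of a surface as sums over the stars of a star-filling. We find all integral combinations of stars for which his formulas hold, and we extend the formulas to the framed cobracket. We also show that a combination of star brackets (or cobrackets) satisfies the Jacobi identity only if it is a multiple of the standard operation of a homotopy equivalent surface.
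\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a compact connected oriented surface with $\partial\Gamma\neq\emptyset$, and let $M$ be the free abelian group on the free homotopy classes $\cl a$ of loops $a$ in~$\Gamma$. Crossings of loops define Goldman's Lie bracket \cite{Go} and Turaev's Lie cobracket \cite{Tu1} in~$M$. In \cite{Tu2}, Turaev computed both operations from the way the loops meet certain families of graphs, the star-fillings. In this paper we replace his hypothesis by a necessary and sufficient one. We also solve the problem, posed in \cite{Tu2}, of extending his formula to the framed cobracket, and we determine when the operations derived from stars satisfy the Jacobi identity. We assume that $\chi(\Gamma)<0$; this excludes only the disk and the annulus, where the bracket and the cobracket vanish.

We first recall the definitions. Let $\one\in M$ be the class of contractible loops. Put $\cl a_0=0$ if $\cl a=\one$ and $\cl a_0=\cl a$ otherwise, and write $x\wedge y=x\otimes y-y\otimes x$. For loops in general position,
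$$[\cl a,\cl b]_\Gamma=\sum_{p\in a\cap b}\varepsilon_p(a,b)\cl{a_pb_p},\qquad
\nu_\Gamma(\cl a)=\sum_{r}\cl{a^1_r}_0\wedge\cl{a^2_r}_0 .$$
Here $\varepsilon_p(a,b)$ is the intersection sign and $a_p$ is the loop $a$ based at~$p$. The point $r$ runs over the double points of~$a$, and $a^1_r,a^2_r$ are the two loops into which $r$ splits~$a$, numbered so that their initial tangent vectors form a positive basis.

A \emph{star} $s$ is a tree embedded in $\Gamma$ which consists of $|s|\geq2$ edges directed from a common center to the leaves, and which meets $\partial\Gamma$ exactly in its leaves. The edge following an edge $e$ counterclockwise is denoted by~$e^+$. For a loop $a$ in general position with respect to~$s$, let $\mu_p(a)$ be the intersection sign of $a$ and $e$ at $p\in a\cap e$, and let $a\cdot e$ be the sum of these signs. (A loop going counterclockwise around the center has $a\cdot e=-1$.) Following \cite{Tu2}, put
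\begin{align*}
[\cl a,\cl b]_s&=\sum_e\Big(\sum_{p\in a\cap e,\,q\in b\cap e^+}-\sum_{p\in a\cap e^+,\,q\in b\cap e}\Big)\mu_p(a)\mu_q(b)\cl{a_pb_q},\\
\nu_s(\cl a)&=\sum_e\ \sum_{p\in a\cap e,\,q\in a\cap e^+}\mu_p(a)\mu_q(a)\,\cl{a_{p,q}}_0\wedge\cl{a_{q,p}}_0 .
\end{align*}
The product $a_pb_q$ is formed using a path in~$s$, and $a_{p,q}$ is the part of $a$ from $p$ to $q$ closed up by a path in~$s$. A \emph{star-filling} is a finite family $F$ of disjoint stars whose complementary components are disks, each meeting $\partial\Gamma$ in one or two segments. By \cite[Theorems 1.3 and 1.4]{Tu2}, the operations $[\,,]_s$ and $\nu_s$ are well defined on~$M$, and for every star-filling~$F$,
\begin{equation}\label{turaev}
\sum_{s\in F}[\,,]_s=2\,[\,,]_\Gamma,\qquad \sum_{s\in F}\nu_s=2\,\nu_\Gamma .
\end{equation}

By a \emph{star chain} we mean a finite formal sum $F=\sum_i m_is_i$ of stars with integer coefficients. The stars may cross each other in any way. Put $[\,,]_F=\sum_im_i[\,,]_{s_i}$ and $\nu_F=\sum_im_i\nu_{s_i}$.

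A path with endpoints in $\partial\Gamma$ is \emph{essential} if it cannot be deformed into $\partial\Gamma$ through such paths. Let $\mathcal A$ be the abelian group generated by the homotopy classes of paths with endpoints in~$\partial\Gamma$, subject to two relations: reversing a path changes its sign, and inessential paths are zero. The \emph{sides} of a star are the paths $\gamma_e$ going in the star from the leaf of $e$ to the leaf of~$e^+$. Let $n(s)$ be the number of essential sides of~$s$, and let $\ar(s)=\max(n(s)-2,0)$. Define
$$\partial F=\sum_im_i\sum_{e\subset s_i}\gamma_e\in\mathcal A,\qquad
\deg F=\frac1{2|\chi(\Gamma)|}\sum_im_i\ar(s_i).$$
We call $F$ a \emph{cycle} if $\partial F=0$.

\begin{theor}\label{A}
For a star chain $F$ and a rational number $\lambda$, the following are equivalent:
\begin{enumerate}
\item[(a)] $[\,,]_F=\lambda\,[\,,]_\Gamma$;
\item[(b)] $\nu_F=\lambda\,\nu_\Gamma$;
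\item[(c)] $F$ is a cycle and $\lambda=2\deg F$.
\end{enumerate}
The degree of a cycle is an integer.
\end{theor}

Thus \eqref{turaev} holds precisely for the cycles of degree~$1$, and no choice of stars removes the factor~$2$.

We turn to the framed cobracket. Let $\xi$ be a line field on~$\Gamma$. For an immersed loop~$a$, let $\rot_\xi(a)\in\frac12\ZZ$ be the number of counterclockwise turns made by its tangent relative to~$\xi$. The expression
$$\nu^\xi(\cl a)=\sum_r\cl{a^1_r}\wedge\cl{a^2_r}+\rot_\xi(a)\,\one\wedge\cl a$$
is invariant under regular homotopy and under adding a curl, so it depends only on~$\cl a$. If $\xi$ comes from a framing, then $\nu^\xi$ is the framed cobracket of \cite[Section~18]{Tu1} and \cite{AKKN}. By \emph{weights} on a star $s$ we mean integers $\omega=(\omega_e)$, one for each edge, with $\sum_e\omega_e=|s|-2$. Put
\begin{equation}\label{weighted}
\nu_{s,\omega}(\cl a)=\sum_e\Big(\omega_e\,(a\cdot e)\,\one\wedge\cl a+\sum_{p\in a\cap e,\,q\in a\cap e^+}\mu_p(a)\mu_q(a)\cl{a_{p,q}}\wedge\cl{a_{q,p}}\Big).
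\end{equation}
Given weights $\omega$ on all stars of a chain~$F$, put $\nu_{F,\omega}=\sum_im_i\nu_{s_i,\omega}$.

\begin{theor}\label{B}
Formula \eqref{weighted} defines a linear map $M\to M\otimes M$. If $F$ is a star-filling, or any other cycle of degree~$1$, then for every line field~$\xi$ (in particular, for every framing) there are weights $\omega$ on $F$ such that
\begin{equation}\label{framed}
\nu_{F,\omega}=2\,\nu^\xi .
\end{equation}
Conversely, a star chain with arbitrary weights satisfies \eqref{framed} for some line field if and only if it is a cycle of degree~$1$.
\end{theor}

For a star-filling the weights are explicit: after a normalization of~$\xi$, the weight $\omega_e$ counts the half-turns of $\xi$ along $\partial\Gamma$ near the leaf of~$e$, see Section~\ref{explicit}.

Turaev observed that $[\,,]_s$ need not satisfy the Jacobi identity or induce Poisson brackets on moduli spaces. The next theorem says exactly when it does. For $x\in M$, let $\tr_x$ be the corresponding trace function on $\operatorname{Hom}(\pi_1(\Gamma),GL_N(\mathbb C))$.

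\begin{theor}\label{C}
For a star chain $F$, the following are equivalent:
\begin{enumerate}
\item[(a)] $[\,,]_F$ satisfies the Jacobi identity;
\item[(b)] $\nu_F$ satisfies the co-Jacobi identity;
\item[(c)] for every $N$, the algebra generated by the trace functions has a Poisson bracket with $\{\tr_x,\tr_y\}=\tr_{[x,y]_F}$;
\item[(d)] there are an integer $d$, a compact oriented surface $\Gamma'$, and a homotopy equivalence $\Gamma\simeq\Gamma'$ under which $[\,,]_F=2d\,[\,,]_{\Gamma'}$ and $\nu_F=2d\,\nu_{\Gamma'}$.
\end{enumerate}
\end{theor}

The surface $\Gamma'$ need not be homeomorphic to~$\Gamma$, see Section~\ref{example}. For disjoint stars, the Jacobi identity alone forces Turaev's hypothesis.

\begin{corol}\label{D}
Let $F$ be the sum of a non-empty family of disjoint stars, each having an essential side. Then $[\,,]_F$ is a non-zero Lie bracket if and only if $F$ is a star-filling. The same holds for the cobracket~$\nu_F$.
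\end{corol}

We prove two further results. Every Lie bracket induced by a Fox pairing of a free group of finite rank is a multiple of a Goldman bracket (Theorem~\ref{fox}). On a closed surface of genus at least~$2$, the only homotopy invariant combinations of star brackets are the even multiples of Goldman's bracket (Theorem~\ref{closed}). We do not prove an analogue of the latter result for the cobracket.

The closest earlier work besides \cite{Tu2} is \cite{Tu3}. It expresses the Jacobiator and the co-Jacobiator of a quasi-surface, and hence of a star, through operations attached to its gates; our concern is to decide when they vanish. Algebraic formulas for the framed cobracket are given in \cite{AKKN} and \cite{Ta}, and a related formula of Fock--Rosly type in \cite{ANPS}. Gadgil \cite{Gad} showed that Goldman's bracket detects homeomorphisms among homotopy equivalences of given surfaces, whereas Theorem~\ref{C} produces a surface from a bracket.

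Our method is to encode a star chain by a cocycle on the boundary of $\pi_1(\Gamma)$. It draws on the description of loop operations by linked pairs \cite{Ch} and double cosets \cite{CG}, and on the linking numbers of Labourie's swapping algebra \cite{La}. Cocycles are studied in Section~\ref{cocycles}, stars in Section~\ref{stars}, and weights in Section~\ref{weights}. The proofs are completed in Section~\ref{proofs}.

\section{Cocycles on the boundary of a free group}\label{cocycles}

We derive a bracket and a cobracket from a cocycle and show that each of them determines the cocycle. Then we analyze the Jacobi identity.

\subsection{Basics}\label{basics}
Let $\pi$ be a free group of finite rank at least~$2$, and let $M$ be the free abelian group on its conjugacy classes~$\cl g$. Let $T$ be the Cayley tree of a basis. Its space of ends $K$ is the Cantor set of infinite reduced words. Denote by $[P]\subset K$ the set of words beginning with~$P$. Each $g\neq1$ has an axis $A_g\subset T$, directed from $g^-\in K$ to $g^+\in K$, and a translation length~$\|g\|$. Non-trivial commuting elements have the same axis. If $g,h$ do not commute, then the four points $g^\pm,h^\pm$ are distinct. We use two elementary facts.

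\smallskip
(T1) A reduced word $PWp^{-1}$ with non-empty $P,p$ maps $K\setminus[p]$ into~$[P]$.

\smallskip
(T2) For non-commuting $u,v$, let $\can(u,v)$ be the number of edges traversed by $A_u$ and $A_v$ in opposite directions. Suppose that $m=\can(u,v)<\min(\|u\|,\|v\|)$. Then $A_{uv}$ has a fundamental segment made of a segment of $A_v$ of length $\|v\|-m$ and a segment of $A_u$ of length $\|u\|-m$, each followed by a segment of length $\operatorname{dist}(A_u,A_v)$.

\smallskip
To see (T2), conjugate $u,v$ simultaneously. If $m=0$, we can arrange that $u=zu_0z^{-1}$ with $|z|=\operatorname{dist}(A_u,A_v)$ and that $zu_0z^{-1}v$ is cyclically reduced. If $m>0$, we can arrange that $u=u_0z$ and $v=z^{-1}v_0$ with $|z|=m$ and that $u_0v_0$ is cyclically reduced.

\subsection{Cocycles and operations}
A \emph{cocycle} is an integer-valued function $c$ on ordered triples of distinct points of $K$ which is $\pi$-invariant, alternating, locally constant, and satisfies
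$$c(x,y,z)=c(t,x,y)+c(t,y,z)+c(t,z,x)$$
for distinct $t,x,y,z$. Its \emph{cross-ratio} is
\begin{equation}\label{cross}
c(x,X;y,Y)=c(x,X,Y)-c(x,X,y)=c(x,y,Y)-c(X,y,Y).
\end{equation}
The cross-ratio determines $c$, because
\begin{equation}\label{recover}
2c(x,y,z)=c(x,y;t,z)+c(y,z;t,x)+c(z,x;t,y).
\end{equation}
The triples with a given median in $T$ form a compact set. So there is $r\geq1$ such that $c(x,y,z)$ depends only on the first $r$ edges of the rays from the median to $x,y,z$. Hence $c(x,X;y,Y)=0$ whenever the lines $xX$ and $yY$ are at distance at least~$r$.

For non-commuting $g,h\in\pi$, put
$$\beta(g,h)=c(g^-,g^+;h^-,h^+),\qquad \kappa(g,h)=c(h^-,g^+;g^-,h^+).$$
For commuting $g,h$, put $\beta(g,h)=\kappa(g,h)=0$. If $\can(g,h)>0$, then the lines $h^-g^+$ and $g^-h^+$ are at distance $\can(g,h)$. Therefore
\begin{equation}\label{support}
\beta(g,h)\neq0\Rightarrow\operatorname{dist}(A_g,A_h)<r,\qquad \kappa(g,h)\neq0\Rightarrow\can(g,h)<r .
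\end{equation}
Define
$$[\cl g,\cl h]_c=\sum_{k\in g^\ZZ\backslash\pi/h^\ZZ}\beta(g,khk^{-1})\cl{gkhk^{-1}},\qquad
\nu_c(\cl w)=\sum_{gh=w}\kappa(g,h)\,\cl g\otimes\cl h ,$$
where the factorizations $w=gh$ are taken up to conjugation by powers of~$w$. The first sum is finite by \eqref{support}. We call $c$ \emph{tame} if the second sum has finitely many non-zero terms for each~$w$, and we consider $\nu_c$ only for tame~$c$. Both operations are linear in~$c$.

The basic example comes from $\pi=\pi_1(\Gamma)$. A hyperbolic metric with geodesic boundary embeds the universal cover $\wG$ in $\HH^2$ and identifies $K$ with the limit set. The cyclic order of $\partial\HH^2$ gives a cocycle $o_\Gamma$ with values~$\pm1$.

\subsection{Test elements}
The following lemma isolates single terms in our operations.

\begin{lemma}\label{test}
Let $c$ be a cocycle and let $x_i,X_i$, $i=1,2,3$, be six distinct points of~$K$. There are $g_1,g_2,g_3\in\pi$ such that, for every cyclic permutation $(i,j,k)$ of $(1,2,3)$, the coefficient
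\begin{enumerate}
\item of $\cl{g_ig_j}$ in $[\cl{g_i},\cl{g_j}]_c$ is $c(x_i,X_i;x_j,X_j)$;
\item of $\cl{g_1g_2g_3}$ in $[[\cl{g_i},\cl{g_j}]_c,\cl{g_k}]_c$ is $c(x_i,X_i;x_j,X_j)\,c(x_j,X_i;x_k,X_k)$.
\end{enumerate}
If $c$ is tame, then moreover the coefficient
\begin{enumerate}
\item[(3)] of $\cl{g_i}\otimes\cl{g_j}$ in $\nu_c(\cl{g_ig_j})$ is $c(x_j,X_i;x_i,X_j)$;
\item[(4)] of $\cl{g_i}\otimes\cl{g_j}\otimes\cl{g_k}$ in $(\nu_c\otimes\id)\nu_c(\cl{g_1g_2g_3})$ is
$$c(x_j,X_i;x_i,X_j)\,c(x_k,X_i;x_j,X_k).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_i,P_i$ be the prefixes of $x_i,X_i$ of length~$L$. Take $L$ so large that these six words are distinct and $c$ is constant on the product of any three different sets among the $[p_i],[P_i]$. Fix two letters $\mathsf a,\mathsf b$ of the basis and an integer $N>\max(2L+2,r,42)$. Put
$$W_i=\mathsf b\,\mathsf a^{iN+1}\,\mathsf b\,\mathsf a^{iN+2}\,\mathsf b\cdots\mathsf a^{iN+N}\,\mathsf b,\qquad g_i=P_i\,y_iW_iz_i\,p_i^{-1},$$
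where $y_i,z_i\in\{1,\mathsf a\}$ are chosen to make this word reduced. Then $\|g_i\|>N^2$. By (T1), the points $g_i^+$ and $(g_ig_j)^+$ lie in $[P_i]$, and the points $g_j^-$ and $(g_ig_j)^-$ lie in $[p_j]$. So the four numbers in the lemma are
$$\beta(g_i,g_j),\quad\beta(g_i,g_j)\beta(g_ig_j,g_k),\quad\kappa(g_i,g_j),\quad\kappa(g_i,g_j)\kappa(g_ig_j,g_k).$$
We must show that no other terms contribute.

A \emph{marker of type $i$} is a segment of $T$ labeled $\mathsf b\mathsf a^m\mathsf b$ with $iN<m\leq iN+N$. Let $w$ be a product of one, two or three different elements~$g_i$. Its cyclic reduction consists of the corresponding words $W_i$, separated by words of length at most $2L+2<N$. So each marker label of the corresponding types occurs exactly once in this cyclic word, while the other marker labels and the inverses of marker labels do not occur. In particular, $w$ is not a proper power and generates its centralizer.

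Call the conjugates of $g_1,g_2,g_3$ \emph{special}. By the above, a marker of type $i$ lies on the axis of exactly one special element, and this element is conjugate to~$g_i$. Every segment of length $10N$ on the axis of a special element contains a marker. Hence the axes of distinct special elements share fewer than $10N$ edges.

\smallskip
\emph{Claim.} Let $w$ be $g_ig_j$ or $g_ig_jg_k$, and let $g$ be its last factor. Suppose that $w=uv$, where $u,v$ do not commute, $v$ is conjugate to~$g$, $\|u\|\geq N^2$, and $\can(u,v)\leq N^2/2$. Then $(u,v)$ is conjugate to $(wg^{-1},g)$ by a power of~$w$.

\smallskip
Indeed, by (T2) the axes $A_w$ and $A_v$ share a segment of length at least $N^2/2$. It contains a marker of the type of~$g$. The explicit form of $w$ shows that each such marker on $A_w$ lies on the axis of some $w^ngw^{-n}$. Thus $v=w^ngw^{-n}$, which proves the Claim.

The Claim applies to every factorization of $g_ig_j$ into a conjugate of $g_i$ and a conjugate of~$g_j$. This gives (3). It also gives (1), since for elements generating their centralizers, double cosets correspond bijectively to conjugacy classes of pairs.

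Now let $u=g_i'g_j'$ be a product of conjugates of $g_i$ and~$g_j$, and let $v$ be conjugate to~$g_k$. By (T2), $\|u\|\geq2N^2-20N\geq N^2$. A term contributing to (4) has $\kappa(u,v)\neq0$, so $\can(u,v)<r$. A term contributing to (2) has $\operatorname{dist}(A_{g_i'},A_{g_j'})<r$. Then, by (T2), every segment of $A_u$ of length $21N$ contains a marker of type $i$ or~$j$, so $\can(u,v)<21N$. In both cases the Claim applies to the equation $uv=g_ig_jg_k$ and shows that $(u,v)$ is conjugate to $(g_ig_j,g_k)$ by a power of~$uv$. So (2) and (4) follow from (1) and~(3).
\end{proof}

Parts (1) and (3), together with \eqref{recover}, give the following.

\begin{lemma}\label{faithful}
If $[\,,]_c=0$, or if $c$ is tame and $\nu_c=0$, then $c=0$.
\end{lemma}

\subsection{The Jacobi identity}
Recall that the co-Jacobi identity for $\nu$ says that the sum of the three cyclic permutations of $(\nu\otimes\id)\nu(x)$ vanishes for all~$x$.

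\begin{lemma}\label{jacobi}
If $[\,,]_c$ satisfies the Jacobi identity, or if $c$ is tame and $\nu_c$ satisfies the co-Jacobi identity, then $|c|$ is constant.
\end{lemma}

\begin{proof}
Let $x=(x_0,\dots,x_3)$ and $X=(X_0,\dots,X_3)$ be two quadruples, each consisting of distinct points of~$K$. For $i,j\in\{1,2,3\}$ with $i\neq j$, put $b_{ij}=c(x_0,x_i,x_j)$ and $B_{ij}=c(X_0,X_i,X_j)$. Put
$$Q(x)=b_{12}b_{23}+b_{23}b_{31}+b_{31}b_{12}.$$
We first show that $Q(x)=Q(X)$.

Take a reduced word $g=PWp^{-1}$, where $P$ and $p$ are long prefixes of $X_0$ and~$x_0$. By (T1), for $i=1,2,3$ the point $gx_i$ is close to $X_0$ and the point $g^{-1}X_i$ is close to~$x_0$. Since $c$ is invariant and locally constant, \eqref{cross} gives
$$c(gx_i,X_j;gx_k,X_l)=B_{jl}+b_{ik}\qquad(i\neq k,\ j\neq l).$$
Apply Lemma~\ref{test} to the six points $gx_i,X_i$. The Jacobi and co-Jacobi identities give, respectively,
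$$\sum(B_{ij}+b_{ij})(B_{ik}+b_{jk})=0,\qquad\sum(B_{ij}-b_{ij})(B_{ik}-b_{jk})=0,$$
the sums being over the cyclic permutations $(i,j,k)$ of $(1,2,3)$. The mixed terms cancel, since $\sum B_{ij}b_{jk}=\sum B_{ki}b_{ij}=-\sum B_{ik}b_{ij}$. So each left-hand side is equal to $Q(x)-Q(X)$. Thus $Q$ is a constant.

Let $t_i$ be the value of $c^2$ on the triple obtained from $x$ by omitting~$x_i$. Squaring the identity $c(x_1,x_2,x_3)=b_{12}+b_{23}+b_{31}$, we get $t_0=t_1+t_2+t_3+2Q$. Permuting the points, we get $2t_i=t_0+t_1+t_2+t_3+2Q$ for all~$i$. So the $t_i$ are equal, and their common value is~$-Q$.
\end{proof}

\subsection{Cyclic orders}
We now recover a surface from a cocycle. The idea of collapsing $K$ to a circle goes back to Otal \cite{Ot}. An action on a compact metrizable space is a \emph{convergence action} if every sequence of distinct group elements has a subsequence converging to a constant map, uniformly on compact sets in the complement of one point. The action of $\pi$ on $K$ is an example. By \cite{Tuk}, \cite{Gab}, \cite{CJ}, a faithful orientation-preserving convergence action on the circle is topologically conjugate to the action of a discrete subgroup of $PSL_2(\RR)$.

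\begin{lemma}\label{surface}
If $|c|=1$, then $c=o_{\Gamma'}$ for a compact oriented surface $\Gamma'$ with an isomorphism $\pi_1(\Gamma')\cong\pi$.
\end{lemma}

\begin{proof}
The cocycle $c$ is an invariant cyclic order on $K$ whose intervals $(x,y)=\{z\mid c(x,z,y)=1\}$ are open. Pick a non-atomic probability measure $\theta$ on $K$ with full support. There is a map $\phi:K\to\RR/\ZZ$ such that $\phi(y)-\phi(x)=\theta((x,y))$ for all $x\neq y$. It is continuous, by local constancy of $c$ and dominated convergence. It preserves the cyclic order of triples with distinct images.

Distinct points $x,y$ have the same image if and only if $(x,y)$ or $(y,x)$ is empty. Since $K$ has no isolated points, each fiber of $\phi$ has at most two points. The map $\phi$ is onto. Indeed, if an open arc from $\phi(x)$ to $\phi(y)$ were a component of the complement of the image, then the infinite set $(x,y)$ would lie in two fibers.

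The partition into fibers is $\pi$-invariant. So $\pi$ acts on $\RR/\ZZ$ by orientation-preserving homeomorphisms, and $\phi$ is equivariant. The convergence property passes from $K$ to this quotient. Hence the kernel of the action is finite, and therefore trivial. We may thus identify the oriented circle with $\partial\HH^2$ so that $\pi$ becomes a discrete subgroup of $PSL_2(\RR)$. Since $\pi$ is free of finite rank, $\HH^2/\pi$ is the interior of a compact oriented surface $\Gamma'$ with non-empty boundary.

A non-peripheral element $g\neq 1$ is hyperbolic, and $\phi(g^+)$ is its attracting point by equivariance. The cyclic order of such attracting points is the same for all hyperbolic structures on~$\Gamma'$. So $c=o_{\Gamma'}$ on triples of points $g^+$ with non-peripheral~$g$. These triples are dense, and both cocycles are locally constant.
\end{proof}

\section{The cocycle of a star chain}\label{stars}

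We compute the operations of a star from a cocycle and characterize the cycles. From now on, $\pi=\pi_1(\Gamma)$ acts on $\wG\subset\HH^2$, and $o=o_\Gamma$.

\subsection{Sectors}\label{sectors}
A lift $\sigma\subset\wG$ of a star $s$ cuts $\wG$ into $|s|$ \emph{sectors}, one for each side. They are cyclically ordered counterclockwise. Let $o_\sigma(i,j,k)\in\{0,\pm1\}$ be the sign of a triple of sectors, equal to $0$ if two of them coincide. Define the cross-ratio of $o_\sigma$ by \eqref{cross}. Each point $x$ of $K$ or of $\wG\setminus\sigma$ determines a sector~$x_\sigma$. Put
\begin{equation}\label{cs}
c_s(x,y,z)=\sum_\sigma o_\sigma(x_\sigma,y_\sigma,z_\sigma),
\end{equation}
where $\sigma$ runs over the lifts of~$s$.

We say that $\sigma$ \emph{separates} $x,y,z$ if the three sectors are distinct. For points of~$K$, the corresponding term is then $o(x,y,z)$. Two disjoint lifted stars cannot separate the same triple, since all sectors but one of the first lie in a single sector of the second. So \eqref{cs} has at most one non-zero term.

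Let $V$ be a regular neighborhood of~$s$. Its frontier consists of $|s|$ proper arcs, called \emph{gates}. Add disjoint proper arcs outside $V$ so that all these arcs cut $\Gamma$ into disks. The lifted arcs have a dual tree $T_s$, with a free cocompact action of $\pi$ and with space of ends~$K$. The lifts $\sigma$ of $s$ correspond to certain vertices of~$T_s$, and the sectors of $\sigma$ to the edges at that vertex. Only the median of $x,y,z\in K$ can contribute to \eqref{cs}. So $c_s$ is locally constant, and it is a cocycle. For a star chain, put $c_F=\sum_im_ic_{s_i}$.

If paths $a,b$ lead respectively from a sector $i$ of $\sigma$ to a sector $j$ and from a sector $k$ to a sector~$l$, then
\begin{equation}\label{local}
\sum_{e\subset\sigma}\big((a\cdot e)(b\cdot e^+)-(b\cdot e)(a\cdot e^+)\big)=o_\sigma(i,j;k,l).
\end{equation}
Indeed, by \eqref{cross} both sides are additive under concatenation in $a$ and in~$b$. So we may assume that $a$ and $b$ cross single edges $e$ and $f$ counterclockwise. Then both sides are equal to $\delta_{f,e^+}-\delta_{e,f^+}$.

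Every non-trivial free homotopy class contains a \emph{taut} loop. By this we mean a generic loop which follows a closed reduced edge path in $T_s/\pi$ and crosses the disks along embedded arcs. Its arcs in $V$ are called \emph{strands}. We require each strand to go counterclockwise around the center and to cross fewer than $|s|$ edges, once each.

\subsection{Computation of the operations}

\begin{lemma}\label{star}
For every star $s$, the cocycle $c_s$ is tame, $[\,,]_s=[\,,]_{c_s}$, and $\nu_s=\nu_{c_s}$.
\end{lemma}

\begin{proof}
All these operations vanish on~$\one$. Represent $g,h\neq1$ by taut loops, and group the terms of $[\cl g,\cl h]_s$ by pairs of strands. Such pairs correspond to the $\pi$-orbits of triples $(k_1g^\ZZ,k_2h^\ZZ,\sigma)$, where the vertex $\sigma$ of $T_s$ lies on the axes of both $u=k_1gk_1^{-1}$ and $v=k_2hk_2^{-1}$. By \eqref{local}, the pair contributes
$$o_\sigma(u^-_\sigma,u^+_\sigma;v^-_\sigma,v^+_\sigma)\,\cl{uv}.$$
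This expression vanishes if $u,v$ commute, or if $\sigma$ is not on both axes. If $u,v$ do not commute, then the pair of cosets has trivial stabilizer, and the sum over all $\sigma$ is $\beta(u,v)\cl{uv}$. This proves the formula for the bracket.

Now represent $w\neq1$ by a taut loop. Two points of the same strand contribute zero to $\nu_s(\cl w)$, as one of the two resulting loops is contractible. Ordered pairs of distinct strands correspond to the $w^\ZZ$-orbits of triples $(g,h,\sigma)$ such that $gh=w$ and
\begin{equation}\label{order}
\text{$\sigma$, $g\sigma$, $w\sigma$ are distinct and lie in this order on the axis of $w$ in $T_s$.}
\end{equation}
The pair splits the loop into loops representing $g$ and~$h$.

For any $k\neq1$, the edge at $\sigma$ pointing to $k\sigma$ also points to~$k^+$. For $g,h\neq1$, condition \eqref{order} says that the broken line $\dots,h^{-1}\sigma,\sigma,g\sigma,gh\sigma,\dots$ has no backtracking. So it is equivalent to the two conditions $h^-_\sigma\neq g^+_\sigma$ and $g^-_\sigma\neq h^+_\sigma$. When they hold, the two strands, lifted to~$\sigma$, lead from $h^-_\sigma$ to $g^+_\sigma$ and from $g^-_\sigma$ to~$h^+_\sigma$. Expanding the wedge products in $\nu_s$ and using \eqref{local}, we see that the ordered pair contributes
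$$o_\sigma(h^-_\sigma,g^+_\sigma;g^-_\sigma,h^+_\sigma)\,\cl g\otimes\cl h .$$
This expression vanishes if \eqref{order} fails or if $g,h$ commute. If they do not commute, then $(g,h)$ has trivial stabilizer in~$w^\ZZ$, and the sum over all $\sigma$ is $\kappa(g,h)\cl g\otimes\cl h$. There are finitely many pairs of strands, so $c_s$ is tame.
\end{proof}

Cut $\Gamma$ into one disk along disjoint proper arcs, and join the center of this disk to each of its segments in~$\partial\Gamma$. The resulting star $s$ is a star-filling. All branch vertices of $T_s$ are lifts of~$s$, so $c_s=o$. By \eqref{turaev} and Lemma~\ref{star}, the cocycle $o$ is tame and
\begin{equation}\label{standard}
[\,,]_o=2\,[\,,]_\Gamma,\qquad\nu_o=2\,\nu_\Gamma .
\end{equation}

\subsection{Cycles}\label{cycles}
The homotopy classes of essential paths correspond to the $\pi$-orbits of ordered pairs $(\ell,\ell')$ of distinct boundary lines of~$\wG$. An unordered pair of such lines has trivial stabilizer, since the stabilizer fixes the midpoint of their common perpendicular. Let $\partial F(\ell,\ell')$ be the number of lifted sides going from $\ell$ to $\ell'$ minus the number going from $\ell'$ to~$\ell$, counted with the coefficients~$m_i$. Then $F$ is a cycle if and only if all these numbers vanish.

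Let $\sigma$ be a lift of a star with $n=n(s)>0$. The sectors of its essential sides divide $K$ into $n\geq2$ non-empty intervals, and the other sectors have no ends. Replace each essential side $\gamma$ by the common perpendicular of the boundary lines which it joins. Let $H_\gamma$ be the part of $\wG$ on the right of this perpendicular; it has the same ends as the sector of~$\gamma$. The sets $H_\gamma$ have disjoint interiors. Their complement $P_\sigma$ is a right-angled $2n$-gon if $n\geq3$ and is empty if $n=2$. For $n=0$ we put $P_\sigma=\emptyset$; in this case $\sigma$ separates no triple in~$K$. Define
$$m_F=\sum_im_i\sum_{\sigma\text{ lifts }s_i}1_{P_\sigma}:\wG\to\ZZ .$$

\begin{lemma}\label{cycle}
If $c_F$ is a rational multiple of $o$, then $F$ is a cycle. If $F$ is a cycle, then $c_F=(\deg F)\,o$, and $m_F=\deg F$ almost everywhere.
\end{lemma}

\begin{proof}
Give distinct boundary lines $\ell,\ell'$ the boundary orientation and push them slightly inside~$\wG$. Each then crosses exactly those edges of lifted stars which end on it, always with the same sign. Summing \eqref{local} over all lifts, we get
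$$c_F(\ell^-,\ell^+;\ell'^-,\ell'^+)=\partial F(\ell,\ell').$$
The same cross-ratio of $o$ vanishes, as $\ell$ and $\ell'$ do not cross. This proves the first claim.

Let $F$ be a cycle. Fix distinct $x,y,z\in K$ and a point $p\in\wG$ lying on none of the perpendiculars. For an essential lifted side~$\gamma$, let $\epsilon(\gamma)=1$ if at least two of $x,y,z$ are ends of~$H_\gamma$, and let $\epsilon(\gamma)=0$ otherwise. Put $\psi(\gamma)=1_{H_\gamma}(p)-\epsilon(\gamma)$. This number depends only on the ordered pair of lines joined by~$\gamma$, and it changes sign when the pair is reversed.

If $\psi(\gamma)\neq0$, then the perpendicular separates $p$ from one of the geodesics $xy$, $yz$, $zx$, and so meets a fixed compact set. Thus $\psi$ is non-zero on only finitely many lifted sides of~$F$. Since $F$ is a cycle, the sum of these values, with the coefficients~$m_i$, is zero. On the other hand, the sum of $\psi$ over the essential sides of one lift $\sigma$ is
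$$|o_\sigma(x_\sigma,y_\sigma,z_\sigma)|-1_{P_\sigma}(p).$$
Therefore $c_F(x,y,z)\,o(x,y,z)=m_F(p)$. Since the triple and the point were chosen independently, both sides are equal to a constant~$d$.

Take the area of an ideal triangle as the unit. By the Gauss--Bonnet formula, $P_\sigma$ has area $\ar(s)$ and $\Gamma$ has area $2|\chi(\Gamma)|$. Integrating $m_F$ over a fundamental domain, we get $d=\deg F$.
\end{proof}

\section{Weighted stars}\label{weights}

We study the operation $\nu_{s,\omega}$ and its dependence on the weights.

\subsection{Homotopy invariance}

\begin{lemma}\label{invariance}
The right-hand side of \eqref{weighted} depends only on $\cl a$.
\end{lemma}

\begin{proof}
The expression does not involve the order of the crossings along an edge. So it suffices to consider two moves.

The first move creates two consecutive crossings of $a$ with one edge. They have opposite signs, and their contributions cancel.

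The second move inserts in $a$ a small counterclockwise circle around the center. It creates consecutive crossings $p_1,\dots,p_n$ of sign $-1$ with the edges $e_1,\dots,e_n$, where $n=|s|$ and $e_i^+=e_{i+1}$. For an old crossing $q\in e_i$, the pairs $(p_{i-1},q)$ and $(q,p_{i+1})$ contribute opposite terms. Each pair $(p_i,p_{i+1})$ with $i<n$ contributes $\one\wedge\cl a$, and $(p_n,p_1)$ contributes $\cl a\wedge\one$. The total is $(n-2)\,\one\wedge\cl a$. It is canceled by the change $-\sum_e\omega_e\,\one\wedge\cl a$ in the remaining part of \eqref{weighted}.
\end{proof}

Let $i\neq j$ be sectors of a lift~$\sigma$, and let $e_1,\dots,e_k$ be the edges crossed in going counterclockwise from $i$ to~$j$. Put
$$\rho_\sigma(i,j)=k-1-\omega_{e_1}-\dots-\omega_{e_k},\qquad\rho_\sigma(i,i)=0 .$$
For $g\neq1$, let $q_{s,\omega}(g)$ be the sum of these numbers over the strands of a taut loop representing~$g$. Put $q_{s,\omega}(1)=0$. Points on distinct strands split a taut loop into two non-contractible loops. Hence
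\begin{equation}\label{split}
\nu_{s,\omega}(\cl g)=\nu_s(\cl g)+q_{s,\omega}(g)\,\one\wedge\cl g .
\end{equation}
Clearly, $q_{s,\omega}(g^n)=n\,q_{s,\omega}(g)$ for $n\geq1$. For a star chain, put $q_{F,\omega}=\sum_im_i\,q_{s_i,\omega}$.

\subsection{Weights on a star-filling}\label{explicit}
Let $F$ be a star-filling and let $\xi$ be a line field. Take disjoint regular neighborhoods $V_s$ of the stars. The rest of $\Gamma$ consists of disks with one gate and rectangles with two gates. Choose a Riemannian metric in which the rectangles are flat and the gates are orthogonal to~$\partial\Gamma$. The rectangles and the remaining gates are disjoint contractible sets. So we can deform $\xi$ until it is orthogonal to all gates and parallel in each rectangle.

Let $I_e$ be the component of $V_s\cap\partial\Gamma$ containing the leaf of~$e$, directed counterclockwise around~$V_s$. The field $\xi$ is tangent to $I_e$ at both endpoints. Let $\omega_e\in\ZZ$ be the number of counterclockwise half-turns made by $\xi$ along $I_e$ relative to the tangent of~$I_e$.

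\begin{lemma}\label{filling}
The numbers $\omega_e$ are weights, and $\nu_{F,\omega}=2\nu^\xi$.
\end{lemma}

\begin{proof}
The tangent of $\partial V_s$ makes two half-turns relative to~$\xi$, because $V_s$ is a disk. Each of the $2|s|$ corners contributes one half of a half-turn, the gates contribute nothing, and $I_e$ contributes $-\omega_e$ half-turns. So $\sum_e\omega_e=|s|-2$.

The gates of all the stars cut $\Gamma$ into disks, so we can use one tree for all $s\in F$. Represent $g\neq1$ by a taut loop $a$ which is tangent to $\xi$ in the rectangles. A strand crossing the edges $e_1,\dots,e_k$ turns relative to $\xi$ by the same amount as the part of $\partial V_s$ from the beginning of $I_{e_1}$ to the end of~$I_{e_k}$. This part has $2(k-1)$ corners, so it makes $k-1-\sum_i\omega_{e_i}$ half-turns. Hence $q_{F,\omega}(g)=2\rot_\xi(a)$.

The lifts of $a$ to $\wG$ are embedded, so none of the loops $a^1_r,a^2_r$ is contractible. Thus $\nu^\xi(\cl g)=\nu_\Gamma(\cl g)+\rot_\xi(a)\,\one\wedge\cl g$. The lemma now follows from \eqref{split} and \eqref{turaev}, both cobrackets being zero on~$\one$.
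\end{proof}

\subsection{Weights on a cycle}
The functions $q_{s,\omega}$ are counting quasimorphisms in the spirit of \cite{Br}. We compare them by a standard argument from bounded cohomology.

\begin{lemma}\label{homom}
If $c_F=0$, then $q_{F,\omega}:\pi\to\ZZ$ is a homomorphism for any weights~$\omega$.
\end{lemma}

\begin{proof}
Consider first one star~$s$. The condition $\sum_e\omega_e=|s|-2$ gives
$$\rho_\sigma(i,j)+\rho_\sigma(j,i)=0,\qquad\rho_\sigma(i,j)+\rho_\sigma(j,k)+\rho_\sigma(k,i)=-o_\sigma(i,j,k).$$
For points $P,Q\in\wG$ off the lifts of~$s$, put $\rho(P,Q)=\sum_\sigma\rho_\sigma(P_\sigma,Q_\sigma)$. This finite sum is skew-symmetric and $\pi$-invariant, and
\begin{equation}\label{triangle}
\rho(P,Q)+\rho(Q,R)+\rho(R,P)=-c_s(P,Q,R).
\end{equation}
Here $c_s$ is defined by \eqref{cs} on all triples of such points and of points of~$K$. On these triples it satisfies the cocycle identity, and $|c_s|\leq1$.

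Fix a point $O$ and put $f(g)=\rho(O,gO)$. We have $q_{s,\omega}(g)=\rho(P,gP)$ for a suitable point $P$ on a lift of a taut loop. Applying \eqref{triangle} twice to the quadrilateral $O,gO,gP,P$, we get $|f-q_{s,\omega}|\leq2$. Write $\delta f(g,h)=f(g)+f(h)-f(gh)$. By \eqref{triangle}, $\delta f(g,h)=-c_s(O,gO,ghO)$.

Fix $x\in K$. By the cocycle identity, $c_s(O,gO,ghO)$ and $c_s(x,gx,ghx)$ differ, up to sign, by $\delta$ of the bounded function $g\mapsto c_s(x,O,gO)-c_s(x,gx,gO)$. So there is a bounded function $b_s$ on $\pi$ with
$$\delta(q_{s,\omega}+b_s)(g,h)=-c_s(x,gx,ghx).$$
Summing over the stars of~$F$, we find that $q_{F,\omega}$ differs from a homomorphism by a bounded function~$b$. Since $b(g^n)=nb(g)$ for all $n\geq1$, we have $b=0$.
\end{proof}

\begin{lemma}\label{generate}
Let $F=\sum_im_is_i$ be a cycle of degree~$1$. Then the classes $m_i\gamma$, where $\gamma$ is a side of~$s_i$, generate $H_1(\Gamma,\partial\Gamma;\ZZ)$.
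\end{lemma}

\begin{proof}
It suffices to show that, for every prime~$p$, the sides of the stars $s_i$ with $p\nmid m_i$ generate this group. Consider the graph whose vertices are the boundary lines of $\wG$ and whose edges are the essential lifted sides of these stars. Since paths with endpoints in $\partial\Gamma$ generate the group, it suffices to show that the graph is connected.

The essential sides of one lift $\sigma$ lie in one component of the graph. For a component~$C$, let $m_C$ be the part of the sum $m_F$ coming from the lifts with sides in~$C$. The jump of $m_C$ across the perpendicular from $\ell$ to $\ell'$ is congruent modulo $p$ either to $0$ or to $\pm\partial F(\ell,\ell')=0$. So $m_C$ is almost everywhere constant modulo~$p$.

By Lemma~\ref{cycle}, these constants add up to~$1$, so one of them is non-zero. The closed polygons of the corresponding component $C$ then cover~$\wG$. Such a polygon meets only the boundary lines joined by its sides. Hence $C$ contains all boundary lines.
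\end{proof}

\section{Proof of the theorems, Fox pairings, and closed surfaces}\label{proofs}

\subsection{Proof of Theorem~\ref{A}}
By Lemma~\ref{star}, Formula~\eqref{standard}, and Lemma~\ref{faithful}, each of (a) and (b) is equivalent to the equality $2c_F=\lambda\,o$. By Lemma~\ref{cycle}, this equality is equivalent to~(c). The degree of a cycle is an integer because it is a value of~$c_F$. \qed

\subsection{Proof of Theorem~\ref{B}}
The first claim is Lemma~\ref{invariance}. If \eqref{framed} holds, then deleting all terms containing $\one$ gives $\nu_F=2\nu_\Gamma$. So $F$ is a cycle of degree~$1$ by Theorem~\ref{A}.

Now let $F$ be a cycle of degree~$1$, with any weights~$\omega$, and let $\xi$ be any line field. Take a star-filling $F_0$ with the weights $\omega_0$ of Lemma~\ref{filling}. Since $c_F=o=c_{F_0}$, Lemma~\ref{homom} shows that $\psi=q_{F,\omega}-q_{F_0,\omega_0}$ belongs to $H^1(\Gamma;\ZZ)$. By \eqref{split},
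$$\nu_{F,\omega}(\cl g)=2\nu^\xi(\cl g)+\psi(g)\,\one\wedge\cl g .$$
Rotating $\xi$ by a map $\Gamma\to\RR P^1$, we can change $2\rot_\xi$ by any element of $H^1(\Gamma;\ZZ)$. So \eqref{framed} holds for the given weights and some line field.

Alternatively, we can keep $\xi$ and change the weights. Moving a unit of weight from an edge $e$ of $s_i$ to $e^+$ adds to $\psi$ the intersection number with $m_i\gamma_e$. By Lemma~\ref{generate} and Poincar\'e duality, such moves and their inverses can make $\psi$ zero. \qed

\subsection{Proof of Theorem~\ref{C}}
If (a) or (b) holds, then $|c_F|$ is a constant $d$ by Lemmas~\ref{star} and~\ref{jacobi}. By Lemma~\ref{surface}, $c_F=d\,o_{\Gamma'}$ for some~$\Gamma'$; if $d=0$, we take $\Gamma'=\Gamma$. Formula~\eqref{standard} for $\Gamma'$ gives~(d).

Condition (d) implies (a), (b), and (c), since these properties hold for the operations of a surface; see \cite{Go}, \cite{Tu1}, and \cite{MT2}, respectively.

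If (c) holds and $J\in M$ is a value of the Jacobiator, then $\tr_J=0$ for all~$N$. Free groups are conjugacy separable, so the finitely many classes occurring in $J$ remain distinct in some finite quotient of~$\pi$. The characters of this quotient span its class functions. Hence $J=0$, which is~(a). \qed

\smallskip
The proof shows that (a)--(d) are also equivalent to the condition that $|c_F|$ is constant.

\subsection{Proof of Corollary~\ref{D}}
For a star-filling, the claim follows from \eqref{turaev}; the operations are non-zero by Lemma~\ref{faithful}. Conversely, suppose that $[\,,]_F$ is a non-zero Lie bracket or that $\nu_F$ is a non-zero Lie cobracket. By Section~\ref{sectors}, the function $c_F/o$ takes only the values $0$ and~$1$. So $c_F=o$ by Lemma~\ref{jacobi}, and $\deg F=1$ by Lemma~\ref{cycle}.

Let $C$ run over the components of the complement of disjoint regular neighborhoods of the stars, and let $k(C)\geq1$ be the number of gates of~$C$. Then
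$$2|\chi(\Gamma)|=\sum_{s\in F}(|s|-2)+\sum_C\big(k(C)-2\chi(C)\big).$$
Since each star has an essential side, the disks $C$ with one gate correspond bijectively to the inessential sides. Each of them contributes~$-1$. These disks and the stars together contribute $\sum_s\ar(s)=2|\chi(\Gamma)|$. The other terms are non-negative, so they vanish. Thus every other component is a disk with two gates. \qed

\subsection{Fox pairings}
Let $\pi$ be a free group with basis $t_1,\dots,t_n$, where $n\geq2$. A \emph{Fox pairing} is a bilinear map $\eta:\ZZ\pi\times\ZZ\pi\to\ZZ\pi$ such that, for elements of~$\pi$,
$$\eta(gg',h)=\eta(g,h)+g\,\eta(g',h),\qquad\eta(g,hh')=\eta(g,h)\,h'+\eta(g,h').$$
It induces a bracket in $M$: if $\eta(g,h)=\sum_kn_kk$, then $\{\cl g,\cl h\}=\sum_kn_k\cl{k^{-1}gkh}$. The Goldman bracket of a surface with boundary arises in this way, see \cite{MT1}. We prove the converse.

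\begin{theor}\label{fox}
If the bracket induced by a Fox pairing is a Lie bracket, then it is an integer multiple of $[\,,]_{\Gamma'}$ for a compact oriented surface $\Gamma'$ with $\pi_1(\Gamma')\cong\pi$.
\end{theor}

\begin{proof}
Write $g-1=\sum_iD_i(g)(t_i-1)=\sum_j(t_j-1)D'_j(g)$. Then
$$\eta(g,h)=\sum_{i,j}D_i(g)\,\eta(t_i,t_j)\,D'_j(h).$$
So $\eta$ is an integral combination of the pairings $D_i(g)\,m\,D'_j(h)$ with $m\in\pi$. Consider one of these, and the directed edges $E=(m^{-1},m^{-1}t_i)$ and $E'=(t_j^{-1},1)$ of~$T$. For an axis~$A$, let $A\cdot E\in\{0,\pm1\}$ record whether and in which direction $A$ traverses~$E$. Expanding the derivatives of cyclically reduced words $g,h\neq1$, we get
$$\{\cl g,\cl h\}=\sum_{k_1\in\pi/g^\ZZ,\ k_2\in\pi/h^\ZZ}(k_1A_g\cdot E)(k_2A_h\cdot E')\,\cl{k_1gk_1^{-1}k_2hk_2^{-1}}.$$

Let the two coordinates of $\zeta:K\to\{0,1\}^2$ record whether $E$ and $E'$ point towards a given end. Put
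$$c(x,y,z)=\sum_{k\in\pi}\det\big(\zeta(ky)-\zeta(kx),\,\zeta(kz)-\zeta(kx)\big).$$
A term can be non-zero only if the median of $kx,ky,kz$ lies on the segment between $E$ and~$E'$. So the sum is locally finite and $c$ is a cocycle. For this cocycle and non-commuting $u,v$,
$$\beta(u,v)=\sum_{k\in\pi}\big((kA_u\cdot E)(kA_v\cdot E')-(kA_u\cdot E')(kA_v\cdot E)\big).$$
The summand vanishes when $u,v$ commute. Grouping the pairs of cosets into $\pi$-orbits, we obtain $\{x,y\}-\{y,x\}=[x,y]_c$.

By linearity, such a cocycle $c$ exists for every~$\eta$. If $\{\,,\}$ is a Lie bracket, then $2\{\,,\}=[\,,]_c$. By Lemmas~\ref{jacobi} and~\ref{surface} and Formula~\eqref{standard}, this bracket is $2d\,[\,,]_{\Gamma'}$ for some $d\in\ZZ$ and some~$\Gamma'$.
\end{proof}

\subsection{The case of closed surfaces}
Let $\Phi$ be a closed connected oriented surface of genus at least~$2$. Let $D\subset\Phi$ be a non-empty finite union of disjoint closed disks, and put $\Gamma=\Phi\setminus\operatorname{Int}D$. The inclusion induces a surjection $j$ from $M$ to the corresponding group $M(\Phi)$. For a star chain $F$ in~$\Gamma$, define $\partial_\Phi F$ in the same way as $\partial F$, with the pair $(\Gamma,\partial\Gamma)$ replaced by $(\Phi,D)$.

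Turaev \cite[Section~8.2]{Tu2} remarked that the operations of individual stars appear to have no counterparts on closed surfaces. The next theorem makes this precise for the bracket.

\begin{theor}\label{closed}
The following are equivalent:
\begin{enumerate}
\item[(a)] $j([x,y]_F)$ depends only on $j(x)$ and $j(y)$;
\item[(b)] there is $d\in\ZZ$ such that $j([x,y]_F)=2d\,[j(x),j(y)]_\Phi$ for all $x,y\in M$;
\item[(c)] $\partial_\Phi F=0$.
\end{enumerate}
\end{theor}

\begin{proof}
Put $G=\pi_1(\Phi)$, and let $S$ be the set of lifts of the disks to the universal cover~$\widetilde\Phi$. Let $C_*$ be the oriented chain complex of the full simplex on~$S$. Since $G$ is torsion-free and acts freely on~$S$, this is a free resolution of $\ZZ$ over~$\ZZ G$. Hence the complex of coinvariants $(C_*)_G$ has second homology~$\ZZ$.

A lift of a star whose leaves lie on $v_1,\dots,v_n\in S$, in this cyclic order, gives the chain $\sum_{1<i<n}[v_1,v_i,v_{i+1}]$. So $F$ gives a chain $\overline F\in(C_2)_G$, whose boundary is $\partial_\Phi F\in(C_1)_G$.

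Let $a$ be a generic loop in the interior of~$\Gamma$. Each complete lift of $a$ to $\widetilde\Phi$ carries an element of~$G$, the deck transformation which advances it by one period. Define a $\ZZ G$-valued function $f_a$ on the complement of these lifts, up to an additive constant, as follows: on crossing a lift, $f_a$ jumps by this element times the intersection sign. This is possible because $\widetilde\Phi$ is simply connected. For two loops $a,b$, consider the $1$-cochain
$$\tau_{a,b}(v,w)=\cl{f_a(v)f_b(w)-f_a(w)f_b(v)}\in M(\Phi)\qquad(v,w\in S).$$
Its coboundary $\Omega_{a,b}$ does not depend on the additive constants, and is therefore $G$-invariant. Normalizing $f_a,f_b$ to vanish at the center of a lifted star, we see that $j([\cl a,\cl b]_s)=\sum_i\tau_{a,b}(v_i,v_{i+1})$. Thus
$$j([\cl a,\cl b]_F)=\Omega_{a,b}(\overline F).$$

Assume (c). Decompose $\Phi$ into triangles whose vertices are the centers of the disks. Placing a three-edge star in each triangle, we obtain a star-filling $F_0$ of~$\Gamma$. The cycle $\overline F_0$ represents the fundamental class. So $\overline F$ is homologous to $d\,\overline F_0$ for some $d\in\ZZ$, and (b) follows from \eqref{turaev}. Clearly, (b) implies~(a).

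Assume (a), and view $\partial_\Phi F$ as a $G$-invariant skew-symmetric function $n$ on $S\times S$. Fix $v,w\in S$ and $g,h\in G$. Take a loop $a$ with a lift which carries $g$ and passes next to~$v$, and push this branch of $a$ across the disk. Up to sign and a constant, $f_a$ changes on $S$ by the function equal to $kgk^{-1}$ at $kv$, for $k\in G$, and to $0$ off the orbit of~$v$. Do the same with a loop~$b$, using $h$ and~$w$. By (a), the four resulting values of $\Omega(\overline F)$ are equal. Computing their alternating sum by bilinearity, we get
$$\sum_{k\in G}n(v,kw)\,\cl{gkhk^{-1}}=0 .$$

Only finitely many $k$ occur here. Embed $G$ as a Zariski dense subgroup of $SL_2(\RR)$ by lifting a Fuchsian representation. Distinct $k$ give distinct regular functions $(g,h)\mapsto\tr(gkhk^{-1})$ on the irreducible variety $SL_2\times SL_2$. So we can choose $g,h\in G$ for which the classes in the sum are pairwise distinct. Hence $n(v,w)=0$, which proves~(c).
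\end{proof}

\subsection{Examples}\label{example}
Let $\Gamma$ be the one-holed torus obtained by gluing the opposite sides of a square with its corners cut off.

1. Join the center of the square to the four corners. This star is a star-filling. Give its edges the weights $1,0,1,0$ in cyclic order. The horizontal loop and the vertical loop each have one strand, which crosses two consecutive edges. So $q_{s,\omega}$ takes the value $2-1-1=0$ on both. By Theorem~\ref{B}, $\nu_{s,\omega}$ is twice the cobracket of the constant framing of the square. As a check, the boundary loop has four strands crossing one edge each. On it $q_{s,\omega}=-2$, which agrees with its rotation number $\chi(\Gamma)=-1$.

2. Cut the square along a diagonal, and place three-edge stars $s_1,s_2$ in the two triangles. For $F=m_1s_1+m_2s_2$, the function $c_F/o$ takes exactly the values $m_1$ and~$m_2$. So $[\,,]_F$ is a Lie bracket if and only if $m_1=\pm m_2$. The chain $s_1+s_2$ gives $2\,[\,,]_\Gamma$. Passing to $s_1-s_2$ amounts to reversing the cyclic order at one vertex of the dual theta-graph, whose thickening then becomes a pair of pants. So $s_1-s_2$ gives twice the bracket and twice the cobracket of a pair of pants.

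\end{document}
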